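# Proof of Order Induced by Vacancies in Pyrochlore XY Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and perturbation theory indicate that non-magnetic ions lift the accidental $U(1)$ degeneracy of the classical XY pyrochlore antiferromagnet in favor of the six $\psi_3$ states. The same ions generate random anisotropies, which could destroy the order at distances that no simulation reaches. We prove that the order survives in the thermodynamic limit when $\eta=J^{\pm\pm}/J^\pm$ lies in an interval $0<\eta<\eta_0$ and the vacancy density $n$ is small. The order parameters saturate as $n\to0$, and the order persists at temperatures $T\le n^{1+\kappa}$ for any fixed $\kappa>0$. For $-\eta_0<\eta<0$ the same holds with $\psi_2$ in place of $\psi_3$. Over the whole range $|\eta|<2$, we show that the leading energy and the selected angles are those of one fully relaxed vacancy, and we reduce long-range order to an inequality for that one-vacancy problem.

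## I. Introduction

The classical ground states of a frustrated magnet are often more degenerate than its symmetries require. Fluctuations can then choose among them [1]. Henley observed that quenched vacancies can also make a choice, and that it tends to be the opposite one [2].

The XY pyrochlore antiferromagnet is a natural setting for this competition. Its ground states form a circle. For $\eta>0$, fluctuations pick the six $\psi_2$ states on this circle, as they do in Er$_2$Ti$_2$O$_7$ [3]. Andreanov and McClarty concluded that dilution picks the six $\psi_3$ states for $0<\eta\le2$ [4]. Their evidence was iterative energy minimization on finite clusters and a quadratic expansion in the spin deviations. Maryasin and Zhitomirsky reached the same conclusion from simulations and from a model of slightly shortened spins, in which only the neighbors of an impurity relax [5]. Andrade *et al.* later showed that dilution also produces random fields, and found a cluster glass at large $n$ [6]. They argued from linear response that $\psi_3$ order is stable at small $n$.

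None of these arguments establishes long-range order. A vacancy is not a weak perturbation, and the anisotropy that must resist the random fields comes from the disorder itself. We are not aware of an earlier proof. The closest rigorous work is on order induced by a uniaxial random field [7], and on the Peierls argument of Ding and Zhuang [8] and its generalization [9]. These use a symmetry that can be applied inside a domain. Here the $\psi_3$ states are related by lattice rotations, which change the shape of the domain.

In this paper we prove long-range $\psi_3$ order for true vacancies, at zero and low temperature, over an interval of couplings. The reduction to one vacancy is a rigorous form of the "Swiss cheese" picture of Savary *et al.* [10], and is related to homogenization in perforated domains [11]. We deal with the missing symmetry by an induction on the system size.

Section II defines the model and states the results. Section III treats one vacancy and Section IV a finite density of them. Section V summarizes what is proved and what remains open.

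## II. Model

### A. Hamiltonian and symmetries

The tetrahedra occupy a diamond lattice with bond vectors
$$d_0=(1,1,1),\quad d_1=(1,-1,-1),\quad d_2=(-1,1,-1),\quad d_3=(-1,-1,1),$$
in units of a quarter of the cubic cell. A spin on a bond parallel to $d_\mu$ belongs to sublattice $\mu$. Two neighboring spins form a pair of type $\mu=1,2,3$ if their sublattices are $\{0,\mu\}$ or the other two. Such a pair carries the phase $\gamma_\mu=2\pi(\mu-1)/3$.

Each site is independently vacant ($c_j=0$) with probability $n$, and otherwise occupied ($c_j=1$). In units with $2J^\pm=1$, and with the sign convention of Ref. [5],
$$H=\sum_{\langle ij\rangle}c_ic_j\big[-\cos(\phi_i-\phi_j)+\eta\cos(\phi_i+\phi_j+\gamma_{ij})\big]+3\sum_jc_j. \tag{1}$$
We keep a dummy angle on each vacant site and write $z_j=e^{i\phi_j}$, $s_j=c_jz_j$. Changing one occupation changes $H$ by a bounded amount.

For a field $v$ on a tetrahedron, let $w_1(v)=\frac12(v_0+v_1-v_2-v_3)$, and define $w_2,w_3$ by cyclic permutation of $1,2,3$. Summing over tetrahedra $t$,
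$$H=\sum_{t,\mu}\Big[2|w_\mu(s)|^2+\eta\,\mathrm{Re}\big(e^{i\gamma_\mu}w_\mu(s)^2\big)\Big]. \tag{2}$$
Put $D(v)=\frac12\sum_{\langle ij\rangle}|v_i-v_j|^2=2\sum_{t,\mu}|w_\mu(v)|^2$. On every tetrahedron,
$$(1-|\eta|/2)\,D(s)\le H\le(1+|\eta|/2)\,D(s). \tag{3}$$
For $|\eta|<2$ the clean ground states are therefore the uniform states $\phi_j=\theta$. The $\psi_2$ angles are the multiples of $\pi/3$. The $\psi_3$ angles are $\Theta_k=\pi/6+k\pi/3$, $k=1,\dots,6$.

We use four symmetries.

- A cyclic permutation of the cubic axes, combined with $\phi\to\phi+\pi/3$.
- The mirror exchanging sublattices 2 and 3, combined with $\phi\to-\phi$.
- Translations, inversions through a site, and twofold rotations about the cubic axes. These leave $\phi$ unchanged and make all sites equivalent.
- The shift $\phi\to\phi+\pi/2$, which reverses $\eta$ and exchanges $\psi_2$ with $\psi_3$.

A *region* $A$ is a union of cubic cells, each containing eight tetrahedra. We write $H_A$ and $D_A$ for sums over its tetrahedra. Its *boundary sites* are those shared with other tetrahedra.

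On a cube of edge $\rho$, two such cubes sharing a face, or a cubic shell of radii $\rho$ and $2\rho$, the standard Poincaré and Sobolev inequalities read
$$\rho^{-2}\sum_j|v_j-\bar v|^2+\Big(\sum_j|v_j-\bar v|^6\Big)^{1/3}\le C\,D(v), \tag{4}$$
where $\bar v$ is the mean. If $|v_j|=1$ on at least half the sites, $\bar v$ may be replaced by $e^{i\arg\bar v}$ in the first term. Constants $C,c>0$ may change from line to line. They never depend on $n$, $T$ or the system size.

### B. Results

Let $\mathcal E(\theta)$ be the infimum of $H$ on the infinite lattice with one vacancy, over configurations with $\phi_j=\theta$ at all but finitely many sites. It is even, has period $\pi/3$, and is at most 3. Put $\mathcal E_*=\min\mathcal E$ and $W=\mathcal E-\mathcal E_*$. We say that *one vacancy selects $\psi_3$* if
$$W(\theta)\ge c\min_k|e^{i\theta}-e^{i\Theta_k}|^2. \tag{5}$$

Let $\mathbb E$ denote the disorder average and $\langle\cdot\rangle$ the Gibbs average. At $T=0$, the latter means the value in any ground state, chosen arbitrarily for each vacancy pattern.

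**Theorem 1.** *Fix $|\eta|<2$ and $\kappa>0$. There are $\alpha,n_0>0$ such that the following holds for $0<n<n_0$ and $0\le T\le n^{1+\kappa}$, on every periodic cubic cluster of $N$ sites whose edge is a sufficiently large power of two.*

*(a) The energy and the local angles obey*
$$\Big|\frac{\mathbb E\langle H\rangle}{N}-n\mathcal E_*\Big|\le Cn^{1+\alpha},\qquad \mathbb E\Big\langle\frac1N\sum_jc_jW(\phi_j)\Big\rangle\le Cn^\alpha .$$

*(b) If one vacancy selects $\psi_3$, then*
$$\mathbb E\Big\langle\min_k\frac1N\sum_jc_j|z_j-e^{i\Theta_k}|^2\Big\rangle\le Cn^\alpha. \tag{6}$$

**Theorem 2.** *There is an $\eta_0>0$ such that one vacancy selects $\psi_3$ for all $0<\eta<\eta_0$.*

In Eq. (6), one value of $k$ serves for the whole sample. Let $M$ be the sublattice magnetization and $O$ the average of $\cos6\phi_j$ over occupied sites, as in Ref. [4]. The two theorems give, uniformly in the system size,
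$$\mathbb E\langle M\rangle\ge1-Cn^\alpha,\qquad \mathbb E\langle O\rangle\le-1+Cn^\alpha\qquad(0<\eta<\eta_0).$$
For $-\eta_0<\eta<0$, the last symmetry above gives $\psi_2$ order instead.

## III. A Single Vacancy

### A. Selection

We first prove Theorem 2. Put the vacancy at a site $0$ of sublattice 0. Write $\phi_j=\theta+\xi_j$ and $g_j=e^{i\xi_j}-1$, with $\xi_0=g_0=0$. Let $\|g\|^2$ be the sum of $|g_i-g_j|^2$ over intact bonds. With $\zeta=\eta e^{2i\theta}$, Eq. (2) becomes
$$H=3+\tfrac12\|g\|^2+\mathrm{Re}\,\zeta\Big[\sum_{t,\mu}e^{i\gamma_\mu}w_\mu(g)^2-\sum_{j\sim0}e^{i\gamma_{0j}}g_j\Big]. \tag{7}$$

Let $X$ be the completion of the finitely supported real functions in this norm. The Sobolev inequality gives $\sup_j|\xi_j|\le C\|\xi\|$, and hence $\|\xi\xi'\|\le C\|\xi\|\|\xi'\|$. Thus $H$ is analytic in $\xi\in X$ and in the real and imaginary parts of $\zeta$.

For small $\eta$, Eq. (7) shows that any configuration with $H\le3$ has $\|g\|\le C|\eta|$. It is therefore represented by a small $\xi\in X$. At $\zeta=0$, $\xi=0$ the Hessian of $H$ is the identity. By the analytic implicit function theorem, $H$ has a unique small critical point, which depends analytically on $\zeta$. This point is the global minimum, so $\mathcal E$ is analytic near $\zeta=0$.

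By symmetry, the Taylor series of $\mathcal E$ contains only terms $|\zeta|^{2p}\,\mathrm{Re}\,\zeta^{3q}$. Let $\lambda$ be the coefficient of $\mathrm{Re}\,\zeta^3$. Since $|\sin6q\theta|\le q|\sin6\theta|$,
$$\mathcal E'(\theta)=-6\eta^3\sin6\theta\,\big[\lambda+O(\eta^2)\big]$$
uniformly in $\theta$. Appendix A shows that $\lambda>1/720$, with the whole texture included. Equation (5) follows for small $\eta>0$. ∎

### B. Range of the texture

Now let $|\eta|<2$ be arbitrary. Take a configuration of bounded energy that is constant at infinity, and rotate all spins by $\omega$. The function $F(\omega)=H(e^{i\omega}z)-\mathcal E_*$ is nonnegative, and $|F''|\le C$ by Eqs. (2) and (3). Hence $F'(0)^2\le CF(0)$, so that
$$F(\omega)\le2F(0)+C\omega^2,\qquad W(\theta)\le2W(\theta')+C|e^{i\theta}-e^{i\theta'}|^2. \tag{8}$$

Let $B_\rho$ be the cube of $(2\rho+1)^3$ cells around the vacancy, and let $U_\rho=B_{2\rho}\setminus B_\rho$.

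**Lemma 1.** *There is an $a_0>0$ such that the following holds for large $\rho$.*

*(a) For any configuration, with $\theta$ the argument of the mean of $z$ on $U_\rho$,*
$$D_{U_\rho}(z)+W(\theta)\le C\big(H_{B_{2\rho}}-\mathcal E_*+C\rho^{-a_0}\big).$$

*(b) There is an angle $\theta^*=\theta^*(\rho)$ with the following property. For every vacancy position and every $\theta$, some configuration equals $e^{i\theta}$ on and outside the boundary of $B_\rho$ and has*
$$H\le\mathcal E_*+C\rho^{-a_0}+C\,\mathrm{dist}\big(\theta,\theta^*+\tfrac\pi3\mathbb Z\big)^2.$$
*If Eq. (5) holds, one may take $\theta^*=\pi/6$.*

*Proof.* Suppose $D_{U_\rho}$ is below a small constant. By Eq. (4), all angles in the shell are then close to $\theta$. Multiplying their deviations by a linear cutoff gives a configuration that is uniform outside $B_{2\rho}$. Its energy shows that
$$\mathcal E(\theta)\le H_{B_\rho}+CD_{U_\rho}. \tag{9}$$
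For larger $D_{U_\rho}$, the uniform configuration gives the same bound.

Let $\mathcal N(\rho)\le\mathcal E_*$ be the minimum of $H_{B_\rho}$ with free boundaries. For any configuration, $Y=H_{B_{2\rho}}-\mathcal N(\rho)$ is at least $cD_{U_\rho}$. Equation (9) then gives $\mathcal E(\theta)-\mathcal N(\rho)\le CY$. Applied to the minimizer on $B_{2\rho}$, this yields
$$\mathcal E_*-\mathcal N(2\rho)\le(1-1/C)\,[\mathcal E_*-\mathcal N(\rho)].$$
Iteration, as in the hole-filling method [12], gives $\mathcal E_*-\mathcal N(\rho)\le C\rho^{-a_0}$. This proves (a).

For (b), apply the cutoff construction to the free minimizer at a scale $\rho/100$. The result has some exterior angle $\theta^*$ and energy at most $\mathcal E_*+C\rho^{-a_0}$. Transport it by the symmetries, rotate it, and use Eq. (8). Since $W(\theta^*)\le C\rho^{-a_0}$, Eq. (5) places $\theta^*$ within $C\rho^{-a_0/2}$ of a $\psi_3$ angle. ∎

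## IV. Finite Density

In this section $T=0$ and $n$ is small. Appendix C treats $T>0$.

### A. Blocks

Let $\ell$ be the power of 16 with $1\le n\ell^2<256$. A *block* $b$ is a cube of $\ell^3$ cells. The cost of twisting the spins across a block and the anisotropy from its vacancies are both of order $\ell$, so we write $\hat H=H/\ell$.

Divide each block into sub-blocks of edge $\ell^{3/4}$. Put $R=\ell^{1/2}$ and $\nu=\lfloor16n\ell^{9/4}\rfloor$, which is of order $\ell^{1/4}$. A vacancy pattern is *regular* if each sub-block has exactly $\nu$ vacancies, at distance at least $10R$ from one another and from its faces.

Let $r_b$ be the least number of occupations that must be changed to make the pattern in $b$ regular, and fix one resulting pattern. The cubes $B_R$ around its vacancies are the *cores*. Vacancies near faces, close pairs, and number fluctuations give, respectively,
$$\mathbb E\,r_b\le C(\ell^{3/4}+\ell^{1/2}+\ell^{7/8}).$$

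With $a=\min(a_0/2,1/8,\kappa)$ and a large constant $C_0$, define
$$m_0=\nu\ell^{-1/4}\mathcal E_*,\qquad\beta_b=C_0(r_b/\ell+\ell^{-a}),\qquad u_b=\hat H_b-m_0+\beta_b.$$
Here $u_b$ is the excess energy of the block and $\beta_b$ is an allowance for errors. We measure the distance of a field from a uniform state by
$$\mathcal G_b(v,\theta)=\ell^{-1}D_b(v)+\ell^{-3}\sum_{j\in b}|v_j-e^{i\theta}|^2.$$

**Lemma 2.** *(a) Every configuration has $u_b\ge\beta_b/2$. It also has a smoothed version $\tilde z$, with $|\tilde z|\le1$, that is constant on each core and equals $z$ outside the cubes $B_{2R}$ around the cores. For some angle $\theta_b$,*
$$\mathcal G_b(\tilde z,\theta_b)+W(\theta_b)\le Cu_b.$$

*(b) Assume Eq. (5). If $|v|=1$ and $v$ is constant on each core, then some configuration equal to $v$ outside the cores has*
$$\hat H_b\le m_0+C\beta_b+C\,\mathcal G_b(v,\Theta_k).$$

*Proof.* Making the pattern regular changes $\hat H_b$ by at most $Cr_b/\ell$, so we may assume it is regular.

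Let $v$ take the constant value $v_q$ on core $q$. A core has at least $R^3$ sites. The Sobolev inequality in its sub-block therefore gives $|v_q-\bar v_{\rm sub}|^2\le CD_{\rm sub}(v)/R$. Since $\nu\le R$ and $\nu\ell^{-9/4}\le C\ell^{-2}$, summing over cores gives
$$\ell^{-1}\sum_q|v_q-e^{i\theta}|^2\le C\,\mathcal G_b(v,\theta). \tag{10}$$
Part (b) follows by inserting the texture of Lemma 1(b) in each core.

For (a), let $\theta_q$ be the angle that Lemma 1(a) assigns to core $q$. Set $\tilde z=e^{i\theta_q}$ on the core, and interpolate linearly to $z$ across the shell $U_R$. Use Lemma 1(a) and Eq. (4) around each core, and Eq. (3) elsewhere. For large $C_0$ this gives
$$\ell^{-1}\Big[D_b(\tilde z)+\sum_qW(\theta_q)\Big]\le C(u_b-\beta_b/2).$$
Let $\theta_b$ be the argument of the mean of $\tilde z$. Equation (4) bounds $\mathcal G_b(\tilde z,\theta_b)$. There are of order $\ell$ cores, so averaging Eq. (8) over them and using Eq. (10) bounds $W(\theta_b)$. ∎

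We can now prove Theorem 1(a). The uniform background $\theta^*(R)$, with a texture in every core, has $\hat H_b\le m_0+C\beta_b$. A ground state therefore has average excess $\mathbb E u_b\le C\ell^{-a}$. Together with $u_b\ge0$ and $\ell m_0=16n\ell^3\mathcal E_*[1+O(\ell^{-1/4})]$, this gives the energy bound.

The bound on $W(\phi_j)$ follows from Lemma 2(a) and Eq. (8), because $z=\tilde z$ on all but a fraction $C\ell^{-1/2}$ of the sites.

### B. Boundary conditions

From now on we assume Eq. (5). Let $K$ be a power of two between $\ln^3\ell$ and $2\ln^3\ell$. A *box* $x$ is a cube of $K^3$ blocks. Let $u_x$ and $\beta_x$ be sums over its blocks, and put
$$m=K^3m_0,\qquad\epsilon=\ell^{-a/2}.$$
Then $\mathbb E\beta_x\le\epsilon$.

Call a box *correct* if $u_x<\tau$, where $\tau$ is a small constant. By Lemma 2 and Eq. (5), each block has $\mathcal G_b(\tilde z,\Theta_k)\le Cu_b$ for some $k$. Apply Eq. (4) to two blocks sharing a face. For small $\tau$, it shows that $k$ is constant throughout a correct box. We call this value its *label* $\chi_x$, and set $\chi_x=0$ for incorrect boxes.

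The same argument shows that correct boxes sharing a face have the same label. A correct box with $z=e^{i\Theta_k}$ on one face has label $k$.

Two boxes *touch* if they share a face, edge or corner. For a finite set $A$ of boxes, $|A|$ is their number and $\partial A$ consists of those touching the complement. A configuration is *$k$-pinned* on $A$ if it equals $e^{i\Theta_k}$ on all boundary sites. Let $E^k(A)$ be the minimum of $\hat H_A$ over such configurations. For disjoint sets,
$$E^k(A\cup B)\le E^k(A)+E^k(B). \tag{11}$$

**Lemma 3.** *Any configuration on $A$ can be made $k$-pinned by changing spins in $\partial A$ only, in a way that shows*
$$E^k(A)\le\hat H_A(z)+\sum_{x\in\partial A}\big(C\beta_x+\Lambda\,\mathbf 1[\chi_x\ne k]\big),\qquad\Lambda=CK^3\ln\ell. \tag{12}$$

*Proof.* Let layer $i$, for $1\le i\le K$, consist of the blocks of $A$ at distance $i$ from the complement in the maximum norm. We change the spins in layers $1,\dots,i$, with $i$ chosen below.

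In layers $1,\dots,i-1$ we use Lemma 2(b) with $v=e^{i\Theta_k}$. Each block changes its energy by at most $C\beta_b-u_b$.

In layer $i$, take a cutoff $f$ with gradient at most $C/\ell$ that equals 1 near the inner boundary and 0 near the outer one. We can make it constant on cores by composing it with a Lipschitz map that collapses each core and is the identity outside the cubes $B_{2R}$. The field $y=f\tilde z+(1-f)e^{i\Theta_k}$ obeys
$$\mathcal G_b(y,\Theta_k)\le C\,\mathcal G_b(\tilde z,\Theta_k)\le C\big(u_b+\mathbf 1[\chi_x\ne k]\big),$$
where $x$ is the box containing $b$.

To restore unit length we use the averaged projection of Ref. [13]. Project $y$ onto the unit circle along rays from a point $p$ with $|p|<1/2$, and call the result $v$. This fixes unit spins, and $|v-e^{i\Theta_k}|\le C|y-e^{i\Theta_k}|$. On a bond with $|y_j-y_{j'}|=d$,
$$\int|v_j-v_{j'}|^2\,d^2p\le C\int\min\Big(1,\frac{d^2}{|y_j-p|^2}\Big)d^2p\le C(d^2+\ell^{-4})\ln\ell.$$
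Choose one $p$ for the whole layer that does no worse than average, and apply Lemma 2(b) to $v$. With $\Lambda_0=C\ln\ell$, the energy of the layer rises by at most
$$\sum_b\big[C\beta_b+\Lambda_0\big(u_b+\mathbf 1[\chi_x\ne k]\big)\big].$$

We choose $i$ by a slicing argument of De Giorgi's type. Let $\Sigma_i$ be $|\partial A|/\ell$ plus the sum of $u_b$ over the first $i$ layers. Since $u_b\le C\ell^2$, we have $\Sigma_K/\Sigma_0\le C\ell^3K^3$. This is less than $(1+1/\Lambda_0)^K$, so some $i$ satisfies
$$\Lambda_0(\Sigma_i-\Sigma_{i-1})\le\Sigma_{i-1}.$$
For this $i$, the energy released in the outer layers pays for the terms $\Lambda_0u_b$, up to $|\partial A|/\ell$. That remainder is absorbed in the $\beta_x$. ∎

### C. Contours

Let $Q$ be a cube of $L^3$ boxes, with $L$ a power of two, and put $e_L=L^{-3}\,\mathbb E E^k(Q)$. A cube is invariant under cyclic permutation of the axes, so $e_L$ does not depend on $k$. By Eq. (11) and Lemma 2(b),
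$$e_{2L}\le e_L\le m+C\epsilon. \tag{13}$$
Fix a $k$-pinned ground state of $Q$ for each $k$ and each vacancy pattern. Let $p_L$ be the expected fraction of boxes with $\chi_x\ne k$ in this state, maximized over $k$.

A *contour* is a connected component, under touching, of the incorrect boxes in $Q$. Its *diameter* is the edge of the smallest cube containing it. It is *long* if its diameter is at least $L^{1/4}$ or if it meets or touches $\partial Q$. Otherwise it is *short*. Let $S_0$ be the union of the long contours, and put $S=S_0\cup\partial Q$.

The *hull* of a short contour consists of the contour and the finite face-connected components of its complement. By Kesten's lemma [14], the boxes outside the hull that touch the contour form a face-connected set. They are correct, so they share one label.

Distinct contours do not touch, so hulls are nested or separated. No hull meets or touches $S$, since every component of $S$ has a larger diameter. Assign to each maximal hull the label that surrounds it. The resulting labels $\bar\chi$ on $Q\setminus S_0$ agree across every shared face.

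Let $A_k$ be the part of $Q\setminus S$ with $\bar\chi=k$. Every box of $\partial A_k$ touches $S$, since otherwise all 26 of its neighbors would lie in $A_k$. Such a box is in no hull, so it has $\chi_x=k$.

Call a pair $(S,A)$ *admissible* if

- $\partial Q\subset S\subset Q$, and every component of $S$ has diameter at least $L^{1/4}$;
- $A\subset Q\setminus S$, and every box of $\partial A$ touches $S$.

The pairs $(S,A_k)$ are admissible. Let $S^+$ be $S$ together with the boxes of $Q$ touching it. We measure the effect of the disorder inside $A$ by
$$\Phi^k(A)=\mathbb E\big[E^k(Q)\,\big|\,A\big]-e_LL^3,$$
where the conditioning is on the occupations of all sites of $A$.

**Lemma 4.** *Outside an event of probability at most $e^{-\sqrt{\ell L}}$, the following hold for all $k$ and all admissible pairs:*
$$|\Phi^k(A)|\le\epsilon|S|,\qquad\sum_{x\in S^+}\beta_x\le C\epsilon|S|,\qquad E^k(Q)\le e_LL^3+\epsilon L^2.$$

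The proof is in Appendix B. The next lemma is our Peierls estimate. We put $\delta=\epsilon^{1/4}$.

**Lemma 5.** *Let $L'$ be $L$ or $L/2$, and suppose $p_{L'}\le\epsilon^{1/3}$. Outside the event of Lemma 4, every configuration on $Q$ satisfies*
$$\hat H_Q\ge e_LL^3+\frac\tau2|S_0|-C\delta L^2-5(e_{L'}-e_L)L^3. \tag{14}$$

*Proof.* Tile space with randomly shifted cubes of edge $L'$, each in its $k$-pinned ground state. Every box then has mean energy $e_{L'}$, and has $\chi_x\ne k$ with probability at most $p_{L'}$. Since $C\epsilon+\Lambda\epsilon^{1/3}\le\delta$, Lemma 3 gives, for every fixed set $B$,
$$\mathbb E E^k(B)\le e_{L'}|B|+\delta|\partial B|. \tag{15}$$

Now condition the inequality $E^k(Q)\le E^k(A)+E^k(Q\setminus A)$ on the occupations in $A$. The last term depends on them only through shared sites. Each vacant shared site is counted by some $r_b$ in $\partial A$, so
$$E^k(A)\ge\Phi^k(A)+e_LL^3-\mathbb E E^k(Q\setminus A)-C\sum_{x\in\partial A}(\beta_x+\epsilon).$$
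This holds for every set $A$ and every vacancy pattern, so we may take $A=A_k$. Both $\partial A_k$ and $\partial(Q\setminus A_k)$ have at most $C|S|$ boxes. Lemmas 3 and 4 and Eq. (15) then give
$$\hat H_{A_k}\ge e_LL^3-e_{L'}(L^3-|A_k|)-C\delta|S|.$$

On $S$, the definition of $u_x$, Eq. (13) and Lemma 4 give
$$\hat H_S\ge e_{L'}|S|+\tau|S_0|-C\epsilon|S|.$$
Add these seven inequalities, and use $|S|\le|S_0|+6L^2$ and $C\delta\le\tau/2$. ∎

Since $\hat H\ge0$ and $e_L\le CK^3$, the exceptional event affects averages by less than $\epsilon L^2$. Thus Eq. (14) also holds on average, for any configuration that depends on the disorder.

### D. Thermodynamic limit

We claim that $p_L\le\epsilon^{1/3}$ for every $L$. For $L=1$, Eq. (13) gives $\mathbb E u_x\le C\epsilon$, and so $p_1\le C\epsilon$. Suppose the claim holds for all powers of two below $L$.

*Energy.* Apply the average of Eq. (14), with both scales equal to $L/2$, to the eight octants of a pinned ground state of $Q$. This gives
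$$0\le e_{L/2}-e_L\le C\delta/L. \tag{16}$$
For $L'=L/2$, the last term of Eq. (14) can therefore be absorbed in $C\delta L^2$.

*Short contours.* Consider any disorder-dependent configuration with
$$\mathbb E\hat H_Q\le e_LL^3+C\epsilon L^2. \tag{17}$$
Let $n_d$ be the expected fraction of boxes in contours of diameter at least $d$. Equation (13) gives $n_d\le C\epsilon$.

For a power of two $L_1<L$, divide $Q$ into cubes of edge $L_1$, and put $d=L_1^{1/4}$. A box counted by $n_d$ lies in a long contour of its own cube. Sum the average of Eq. (14), with both scales equal to $L_1$, over these cubes. Since $e_{L_1}\ge e_L$, we obtain $n_d\le C/L_1=Cd^{-4}$.

A contour with diameter in $[d,2^{1/4}d)$ has at least $d$ boxes, and its hull has at most $Cd^3$. The expected fraction of boxes in hulls of short contours is therefore at most
$$C\sum_{d=1,\,2^{1/4},\,2^{1/2},\dots}\min(\epsilon d^2,d^{-2})\le C\sqrt\epsilon. \tag{18}$$

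*Long contours.* Take the $k$-pinned ground state. Outside the exceptional event, Lemma 4 and Eqs. (14) and (16) give $|S_0|\le C\delta L^2$.

All correct boxes of $\partial Q$ have label $k$. The set where $\bar\chi$ is defined and differs from $k$ is thus enclosed by $S_0$. By the isoperimetric inequality, it has at most $C|S_0|^{3/2}$ boxes. Hence
$$p_L\le C\sqrt\epsilon+C\delta^{3/2}\le C\epsilon^{3/8}\le\epsilon^{1/3}.$$
The constants do not depend on $L$, so the induction closes. The isoperimetric exponent $3/2$ is what prevents the error from growing between scales.

*Periodic clusters.* Cut a periodic cluster open into a cube $Q$. The cut sites now occur twice, so we resample one copy of each to make all occupations independent. This changes the energy by an amount whose mean is at most $Cn(K\ell L)^2/\ell\le\epsilon L^2$.

A pinned configuration is also a periodic one. Every periodic ground state therefore satisfies Eq. (17). Equation (18) applies, and Eq. (14) gives $\mathbb E|S_0|\le C\delta L^2$.

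A subset $Y$ of a cube, with $F$ faces shared with the rest of the cube, obeys $\min(|Y|,L^3-|Y|)\le CLF$. Hence all but $CL|S_0|$ boxes have the same $\bar\chi$. For this common value $k$, the expected fraction of boxes with $\chi_x\ne k$ is at most $C\delta$.

In the other boxes, $\mathcal G_b(\tilde z,\Theta_k)\le Cu_b$, and the average of $u_b$ is at most $C\epsilon$. Since $z=\tilde z$ on all but a fraction $C\ell^{-1/2}$ of the sites, Eq. (6) follows with $\alpha=a/16$. ∎

## V. Summary and Conclusions

We have proved that a small density of vacancies produces long-range $\psi_3$ order in the classical XY pyrochlore antiferromagnet for $0<\eta<\eta_0$, and $\psi_2$ order for $-\eta_0<\eta<0$. On these intervals, the conclusion that Refs. [4,5] drew from finite clusters and perturbation theory holds in the thermodynamic limit. The low-dilution phase is not a cluster glass.

The order is stable for $T\le n^{1+\kappa}$. Thermal selection of $\psi_2$ is expected to take over at a temperature proportional to $n$ [5,6], so this exponent should be nearly optimal.

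The result has limits. We have not computed $\eta_0$ or $n_0$, so we make no claim about the couplings of Er$_2$Ti$_2$O$_7$. For $\eta_0\le\eta<2$, Theorem 1(a) is unconditional, but long-range order still depends on Eq. (5). That inequality involves one vacancy and no disorder average. The single-vacancy numerics of Ref. [4] support it but do not prove it. At $\eta=\pm2$ the lower bound in Eq. (3) vanishes and our method does not apply. Quantum fluctuations are not included.

## Appendix A: Sign of the Sixfold Anisotropy

Set $\theta=0$ and expand Eq. (7):
$$H=3+\tfrac12\|\xi\|^2+\eta\sum_{j\sim0}\sin\gamma_{0j}\,\xi_j+\eta P(\xi)+O(\|\xi\|^4+|\eta|\|\xi\|^3),$$
$$P(\xi)=\tfrac12\sum_{j\sim0}\cos\gamma_{0j}\,\xi_j^2-\sum_{t,\mu}\cos\gamma_\mu\,w_\mu(\xi)^2.$$
If $\eta\xi^{(1)}$ is the linear response, then $\lambda=P(\xi^{(1)})$.

By the mirror and inversion symmetries, $\xi^{(1)}$ is proportional to a function $U$ that equals $0,1,-1$ on the neighbors of the vacancy in sublattices $1,2,3$. This function is harmonic on all other occupied sites and vanishes at infinity.

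Call a tetrahedron *outer* if it does not contain the vacancy. Consider the outer tetrahedron containing a neighbor with $U=1$, and let $U_0,U_1,U_3$ be its other three values. Put
$$\sigma=3-U_0-U_1-U_3,\qquad y=U_3-\tfrac13(U_0+U_1+U_3).$$
Here $\sigma$ is the current leaving that neighbor. Summation by parts gives $\sum_{\rm outer}\sum_\mu w_\mu(U)^2=\sigma$. Comparison with the function that vanishes beyond the neighbors gives $0\le\sigma\le3$.

The linear response equation at the neighbor gives $\xi^{(1)}=-\sqrt3\,U/[2(3+\sigma)]$. Therefore
$$\lambda=\frac{3P(U)}{4(3+\sigma)^2}\ge\frac{P(U)}{48}\quad\text{if }P(U)>0.$$

The first sum in $P(U)$ equals $-1$. Each of the two tetrahedra containing the vacancy contributes $+1$. Thus
$$P(U)=1-\sigma+\tfrac32\sum_{\rm outer}(w_2^2+w_3^2).$$
Keep only the four outer tetrahedra containing a neighbor with $U=\pm1$. They are equivalent by symmetry, and on the one considered above, $w_2-w_3=1-U_3=\sigma/3-y$. Hence
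$$P(U)\ge1-\sigma+3(\sigma/3-y)^2\ge1-(1+2y)\sigma+\sigma^2/3. \tag{A1}$$

It remains to bound $y$. Let $\mathsf M$ be the incidence matrix from sites to tetrahedra. The Laplacians of the clean pyrochlore and diamond lattices are $8-\mathsf M^T\mathsf M$ and $8-\mathsf M\mathsf M^T$. Let $G$ be the Green function of the second.

Let $f$ equal $U$ on the six neighbors and zero elsewhere. Put $\varphi=G\mathsf Mf$ and $V=f+\mathsf M^T\varphi$. Then $(8-\mathsf M^T\mathsf M)V=8f$, so $V=V_0U$ with
$$V_0=1+\tfrac14\langle\mathsf Mf,G\mathsf Mf\rangle\ge1.$$

Place the vacancy on the diamond bond from $0$ to $d_0$. The source $\mathsf Mf$ has charges $+1$ at $d_2$ and $d_0-d_2$, and $-1$ at $d_3$ and $d_0-d_3$. For $\mu=0,1,3$,
$$V_0U_\mu=\varphi(d_2)+\varphi(d_2-d_\mu).$$
Label $G$ by the absolute coordinates of the separation. Then
$$\begin{aligned}\varphi(d_2-d_0)&=G_{111}+G_{440}-G_{311}-G_{422},\\ \varphi(d_2-d_1)&=G_{111}+G_{422}-G_{311}-G_{400},\\ \varphi(d_2-d_3)&=G_{111}+G_{422}-G_{331}-G_{220}.\end{aligned}$$
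Harmonicity gives $4G_{311}=2G_{220}+G_{400}+G_{422}$ and $4G_{331}=G_{220}+2G_{422}+G_{440}$. Substituting,
$$2y=(G_{400}+G_{422}-G_{220}-G_{440})/V_0.$$

On one diamond sublattice, $G$ is four times the Green function of the fcc lattice. The maximum principle gives $G_{400},G_{422}\le G_{220}$, and $G_{440}\ge0$. Hence $2y\le G_{220}$.

The equations at the origin and at its neighbors give $G_{220}=G_{000}-1/3$. Finally, $G_{000}$ is Watson's integral [15],
$$G_{000}=\frac{3\,\Gamma(1/3)^6}{2^{14/3}\pi^4}=0.44822\ldots$$
So $2y<0.115$. Minimizing Eq. (A1) over $\sigma$ gives $P(U)\ge1-\frac34(1.115)^2>1/15$, and $\lambda>1/720$.

## Appendix B: Fluctuations of the Disorder

We prove Lemma 4. Changing one occupation changes $E^k(Q)$, or any sum of the $\beta_x$, by at most $C/\ell$.

Reveal the occupations one at a time. Each martingale increment $\Delta$ is a centered Bernoulli variable times a coefficient of size at most $C/\ell$. Conditionally on the past, it therefore obeys $\mathbb E e^{q\Delta}\le e^{Cnq^2/\ell^2}$ for $|q|\le\ell$. A sum $Z$ of such increments over the sites of at most $V$ boxes then satisfies
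$$\mathbb P(|Z|>y)\le2\exp\big(-c\ell y^2/(K^3V)\big),\qquad0\le y\le V. \tag{B1}$$
With $V=L^3$ and $y=\epsilon L^2$, this proves the third assertion of the lemma.

Put $s=|S|\ge L^2$. A component of $S$ with $s'$ boxes can be chosen in at most $L^3e^{Cs'}$ ways, and $s'\ge L^{1/4}$. There are thus at most $e^{Cs}$ sets $S$ of size $s$. Since $\ell\epsilon^2/K^3\ge\ell^{3/4}$, Eq. (B1) and a union bound prove the second assertion.

For the first assertion, reveal the sites common to $A$ and $A'$ first. Then $\Phi^k(A)-\Phi^k(A')$ is a difference of two sums to which Eq. (B1) applies, with $V=|A\triangle A'|$. We combine this with the coarse graining of Fisher, Fröhlich and Spencer [16], as in Ref. [8].

Let $L=2^J$. For $0\le j\le J$, let $A^{(j)}$ be the union of the dyadic cubes of edge $2^j$ that are at least half filled by $A$. Put $A^{(J+1)}=\emptyset$. The set $A$ has at most $Cs$ boundary faces. The isoperimetric inequality in each cube gives
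$$|A^{(j)}\triangle A^{(j+1)}|\le C2^js.$$

Consider a dyadic face on the boundary of $A^{(j)}$. The set $A$ fills between $1/4$ and $3/4$ of the two adjoining cubes, so they contain at least $c4^j$ boundary faces of $A$. Hence $A^{(j)}$ has at most $s_j=C4^{-j}s$ boundary faces. Each is within distance $C2^j$ of $S$, and together they determine $A^{(j)}$.

To count these sets, mark a box of $S$ near each face. Order the marks along depth-first traversals of the components of $S$.

- Within components, the steps between successive marks have total length at most $2s$. They can be chosen in at most $e^{Cs_j}(1+s/s_j)^{3s_j}\le e^{C(j+1)s_j}$ ways.
- At most $\min(s_j,sL^{-1/4})$ marks are first in their component, and each has $L^3$ choices. This contributes another factor $e^{C(j+1)s_j}$, as one sees by treating $4^j\le L^{1/8}$ and $4^j>L^{1/8}$ separately.
- Each face has a bounded number of positions given its mark.

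For given $s$, there are therefore at most $\exp[C(j+1)4^{-j}s]$ pairs $(A^{(j)},A^{(j+1)})$.

Apply Eq. (B1) to each pair, with $V=C2^js$ and $y=c\epsilon2^{-j/4}s$. The exponent is at least $c\ell^{3/4}2^{-3j/2}s$, which dominates the logarithm of the number of pairs. Also $2^{-3j/2}s\ge s^{1/4}$, because $2^j\le\sqrt s$.

Summing over $j$, $k$ and $s\ge L^2$ bounds the failure probability as claimed. Outside that event, telescoping over $j$ gives $|\Phi^k(A)|\le\epsilon s$. ∎

## Appendix C: Finite Temperature

Let $0<T\le n^{1+\kappa}$ and $\hat T=T/\ell$. Since $H$ is Lipschitz in each angle, an integral over a spin can be bounded below by restricting it to an arc of length $T$. With normalized measure, integrating over a spin instead of minimizing thus raises the free energy by at most $CT\ln(1/T)$. In rescaled units this is at most $\epsilon$ for all the spins of a box.

The thermal energy per site is also at most $CT\ln(1/T)$, so the proof of Theorem 1(a) is unchanged.

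For a probability law $\mu$, let $I_A(\mu)\ge0$ be the relative entropy, with respect to the uniform measure, of the non-boundary spins of $A$. Put
$$\mathcal F_A(\mu)=\langle\hat H_A\rangle_\mu+\hat TI_A(\mu).$$
Relative entropy increases with the set of spins and is superadditive. Hence $\mathcal F$ is superadditive over disjoint regions.

Redefine $E^k(A)$ as the minimum of $\mathcal F_A$ over $k$-pinned laws, which is the pinned free energy. Define $p_L$ using the pinned Gibbs law. Lemma 4 is unaffected.

Take any $k$-pinned law and any set $X$ of boxes. Minimize over the spins in $X$, and use the Gibbs variational principle for the rest. This gives
$$E^k(A)\le\langle\hat H_A\rangle_\mu+\hat T\,I(\text{spins of }A\text{ outside }X)+\epsilon|X|. \tag{C1}$$
The proof in Section IV now changes in four places.

1. *Subadditivity and pinning.* Take $X=\partial A$ in Eq. (C1). Equation (11) then holds with an error $\epsilon|\partial A|$. Equation (13) becomes $e_L\le e_{L'}+C\epsilon/L'$ for $L'<L$, together with $e_L\le m+C\epsilon$. Lemma 3 changes only spins in $\partial A$. It therefore holds for laws, with $\mathcal F_A$ in place of $\hat H_A$, probabilities in place of indicators, and an error $\epsilon|\partial A|$.

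2. *Equation (15).* Use the pinned Gibbs law in each tile. Let $X$ contain $\partial B$ and the boxes of $B$ along tile boundaries. Assign each free spin to a box containing it. Let $i_x$ be the conditional relative entropy of the spins assigned to $x$, given those of earlier boxes in its tile. By the chain rule, the entropy in Eq. (C1) is at most $\sum_{x\in B}i_x$. The average of $\langle\hat H_x\rangle+\hat Ti_x$ over disorder and shifts is $e_{L'}$. Equation (15) follows, with an extra error $C\epsilon|B|/L'\le C\epsilon L^2$.

3. *Lemma 5.* Condition a law on the pattern $(S_0,A_1,\dots,A_6)$, and use superadditivity to repeat the proof. Undoing the conditioning costs at most $\hat T$ times the Shannon entropy of the pattern. There are at most $e^{Cs}$ patterns with $|S|=s$, so this cost is at most $C\hat T\langle|S|\rangle\le\epsilon\langle|S|\rangle$. Hence Eq. (14) holds for every law, with $\mathcal F_Q$ and $\langle|S_0|\rangle$ in place of $\hat H_Q$ and $|S_0|$.

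4. *Long contours.* Condition the pinned Gibbs law $\mu$ on the event $\mathcal A=\{|S_0|>C_1\delta L^2\}$. The conditioned law has $\mathcal F_Q=E^k(Q)-\hat T\ln\mu(\mathcal A)$. For large $C_1$, Eqs. (14) and (16) and Lemma 4 give $\mu(\mathcal A)\le e^{-\delta/\hat T}\le\epsilon$.

Equations (16) and (18) use only superadditivity, Eq. (14) and $\langle\hat H\rangle\le\mathcal F$. They remain valid, apart from a harmless error $C\epsilon/L$ in the lower bound of Eq. (16), so the induction closes as before.

Finally, $\mathcal F_Q$ of the periodic Gibbs law is at most the periodic free energy. As in Eq. (C1), its mean is at most $e_LL^3+C\epsilon L^2$. This replaces Eq. (17) and completes the proof of Theorem 1. ∎
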